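# Purity and Grothendieck's conjecture for loop groups, by fixed vectors and point counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, in full generality, of both main theorems of Viehmann's *Newton strata in the loop group of a reductive group*. Purity for a single break point is proved by adjoining to the base ring the coefficients of a Frobenius-fixed vector and covector. The codimensions and closures of Newton strata then follow from an exact point count: on a double coset, the Newton point has the same distribution as the convex hull of the Iwasawa coordinate. No affine Deligne–Lusztig varieties, deformation spaces or foliations are used.

## 1. Results and previous work

Let $G\supset B\supset T$ be a split connected reductive group over $\mathbb F_q$, a Borel subgroup and a split maximal torus. Put $LG(R)=G(R(\!(z)\!))$ and $K(R)=G(R[[z]])$. The Frobenius $\sigma$ raises coefficients to the $q$-th power and fixes $z$. A geometric point $b$ of $LG$ has a dominant Newton point $\nu_b\in X_*(T)_{\mathbb Q}$ and a Kottwitz point $\kappa(b)\in\pi_1(G)$. Its defect is $\operatorname{def}(b)=\operatorname{rk}G-\operatorname{rk}_{\mathbb F_q(\!(z)\!)}J_b$, where $J_b$ is the $\sigma$-centralizer.

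Let $\alpha_i$ be the simple roots, let $\omega_i$ be the fundamental weights in their rational span, and put $\rho=\sum\omega_i$. Write $\nu\le\nu'$ if $\nu'-\nu$ is a nonnegative combination of simple coroots. The *break points* of a dominant $\nu$ form the set $J(\nu)=\{j:\langle\alpha_j,\nu\rangle>0\}$.

The following are Theorems 1 and 2 of [V13].

**Theorem 1 (purity).** *Let $S$ be an integral locally noetherian $\mathbb F_q$-scheme and $b\in LG(S)$. Let $\nu_x$ be the Newton point at $x\in S$, let $\nu$ be the generic Newton point, and let $j\in J(\nu)$. Then the open subscheme*
$$U_j=\{x\in S:\langle\omega_j,\nu_x\rangle=\langle\omega_j,\nu\rangle\}$$
*is affine over $S$.*

In [V13] the condition is written using the orthogonal projection $\mathrm{pr}_{(j)}$ onto $\mathbb Q\omega_j^\vee$. That projection has the same kernel as $\omega_j$.

**Theorem 2 (Grothendieck's conjecture).** *Let $\mu_1\le\mu_2$ be dominant coweights with the same class in $\pi_1(G)$. Let $\mathcal S$ be the union of the $Kz^{\mu'}K$ over the dominant $\mu'$ in this class with $\mu_1\le\mu'\le\mu_2$. Suppose that $\kappa(b)$ is this class and that $\nu_b\le\mu_2$. Then $\mathcal N_b=[b]\cap\mathcal S$ is nonempty and of pure codimension*
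$$\langle\rho,\mu_2-\nu_b\rangle+\tfrac12\operatorname{def}(b)$$
*in $\mathcal S$. Its closure is the union of the $\mathcal N_{b'}$ with $\kappa(b')=\kappa(b)$ and $\nu_{b'}\le\nu_b$.*

### Previous proofs

For $F$-crystals, purity is due to de Jong and Oort [JO]. Vasiu [Va] proved affineness of the strata, and Yang [Y] proved the codimension statement for a single break point. Viehmann's proof of Theorem 1 follows Vasiu's. So does the later proof of its crystalline analogue by Li and Vasiu [LV]. These proofs construct bounded isogenies and Hodge–Newton filtrations over valuation rings, glue truncated morphisms, and lift truncated morphisms to true ones. For the $p$-rank of a crystal, first treated by Deligne, there is a simpler proof by Artin–Schreier equations [LV, §4]. It needs an integral Frobenius, which is not available at a general break point.

The proof of Theorem 2 in [V13] combines purity with three substantial results:

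- the dimension formula for affine Deligne–Lusztig varieties [GHKR, V06];
- the theory of deformation spaces of local $G$-shtukas and their foliations [HV1, HV2];
- Chai's theorem on chains of Newton points [C].

The later treatments and extensions that I know [V15, H, MiV] keep this architecture. Nonemptiness alone had been proved earlier by Kottwitz–Rapoport, Lucarelli and Gashi; see [V13, §1].

### What is new

Theorems 1 and 2 are Viehmann's, and the contribution here is their proofs. The proof of Theorem 1 (§3) needs no isogenies or filtrations in families, no truncations and no gluing. The proof of Theorem 2 (§§4–5) uses none of the three results just listed. They are replaced by a short convexity argument and the following formula, which takes one change of variables and an induction.

Let $Q=q^e$, $E=\mathbb F_Q(\!(z)\!)$, $\mathcal O=\mathbb F_Q[[z]]$ and $\mathcal K=G(\mathcal O)$. Normalize Haar measure on $G(E)$ by $\operatorname{vol}\mathcal K=1$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup. Define $H(g)\in X_*(T)$ by $g\in\mathcal Kz^{H(g)}U^-(E)$, and put
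$$n_{\mu,\lambda}(Q)=\operatorname{vol}\{g\in\mathcal Kz^\mu\mathcal K:H(g)=\lambda\}.$$

Fix a Weyl-invariant inner product on $X_*(T)_{\mathbb R}$, and let $r$ be the nearest-point map onto the dominant cone. For $\mathrm{GL}_n$ this takes the convex hull of a polygon. The map $r$ preserves rationality, and for dominant $\nu$ its fibre is
$$r^{-1}(\nu)=\nu-\sum_{i\notin J(\nu)}\mathbb R_{\ge0}\,\alpha_i^\vee \tag{1}$$
(Langlands' lemma; see [K06, §1]).

**Theorem 3.** *For dominant $\mu\in X_*(T)$ and dominant $\nu\in X_*(T)_{\mathbb Q}$,*
$$\operatorname{vol}\{g\in\mathcal Kz^\mu\mathcal K:\nu_g=\nu\}=\sum_{\lambda\in X_*(T),\ r(\lambda)=\nu}n_{\mu,\lambda}(Q).$$

The proof combines Harish-Chandra's parabolic descent with a recursion of Harder–Narasimhan type. Kret's computations of truncated traces [Kr] are closely related. I have not found the formula in this form, or its use to prove Theorem 2, in the literature.

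## 2. Standard facts used

**(F1) Dieudonné–Manin.** Let $k$ be algebraically closed and $b\in\mathrm{GL}_n(k(\!(z)\!))$. The isocrystal $(k(\!(z)\!)^n,b\sigma)$ is the direct sum of its slope parts. The slope $0$ part has a basis of fixed vectors, and this is an $\mathbb F_q(\!(z)\!)$-basis of the space of all fixed vectors. If all slopes are $\ge0$, there is a $b\sigma$-stable lattice. If all slopes are $>0$, then $b\sigma$ is topologically nilpotent.

**(F2) Newton points** [K85, K97]. Put $L=\overline{\mathbb F}_q(\!(z)\!)$. An $L$-point $g$ of a linear algebraic group over $\mathbb F_q$ has a rational cocharacter $\theta_g$ over $L$, which induces the slope grading in every representation. It is functorial in the group and satisfies
$$\theta_{h^{-1}g\sigma(h)}=h^{-1}\theta_gh,\qquad \theta_{\sigma(g)}=\sigma(\theta_g),\qquad\text{hence}\quad g\,\sigma(\theta_g)\,g^{-1}=\theta_g. \tag{2}$$
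For $G$, the dominant conjugate of $\theta_g$ is $\nu_g$, and the pair $(\nu_g,\kappa(g))$ determines $[g]$. Break points are integral: if $\mu\in X_*(T)$ represents $\kappa(g)$, then
$$\langle\omega_j,\mu-\nu_g\rangle\in\mathbb Z\qquad\text{for }j\in J(\nu_g). \tag{3}$$

**(F3) The Newton stratification** [RR; HV1, Theorems 7.3 and 10.1]. On $Kz^\mu K$ we have Mazur's inequality $\nu_g\le\mu$. In a family, the Newton point takes locally finitely many values and the sets $\{x:\nu_x\le\nu\}$ are closed. On a finite union of double cosets, $\nu_g$ depends only on $gK_d$ for some $d$, where $K_d$ is the kernel of reduction modulo $z^d$ on $K$. The last two facts are already needed to state Theorems 1 and 2.

**(F4) Iwasawa cells.** As $Q\to\infty$,
$$n_{\mu,\lambda}(Q)=O\big(Q^{\langle\rho,\mu+\lambda\rangle}\big).$$
Indeed, Macdonald's formula for the Satake transform [M] says that $Q^{-\langle\rho,\mu+\lambda\rangle}n_{\mu,\lambda}(Q)$ is the coefficient of $e^\lambda$ in the Hall–Littlewood polynomial $P_\mu(t)\in\mathbb Z[t][X_*(T)]$ at $t=Q^{-1}$. This fact involves neither $\sigma$ nor Newton points.

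**(F5) Kottwitz's identity** [K06, §1]. If $\mu$ represents $\kappa(b)$, then
$$\sum_i\lceil\langle\omega_i,\mu-\nu_b\rangle\rceil=\langle\rho,\mu-\nu_b\rangle+\tfrac12\operatorname{def}(b).$$
This is an identity of root data. It is stated there for simply connected derived group, and both sides are unchanged by a central extension. We use it only to rewrite the final answer.

**(F6) General algebraic geometry.**

- The target of a surjective integral morphism from an affine scheme is affine (Chevalley; [St, Tag 05YU]).
- If a nonempty open subscheme of an integral noetherian scheme is affine over it, then its complement is empty or of pure codimension one (EGA IV, 21.12.7).
- A variety over $\mathbb F_q$ with $O(Q^c)$ points over $\mathbb F_Q$ has dimension at most $c$ (Lang–Weil).

## 3. Proof of Theorem 1

**Proposition 4.** *Let $A$ be a noetherian domain over $\mathbb F_q$ and $b\in\mathrm{GL}_n(A(\!(z)\!))$. Suppose that at the generic point the slope $0$ has multiplicity one and all other slopes are positive. Then the open set $U\subset\operatorname{Spec}A$ where $0$ is a slope is affine.*

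The pair $v,w$ below is an exact version of the pair of truncated morphisms in [V13]. The iteration in Step 3 is the familiar Frobenius trick of Dwork.

*Proof.* Let $\Omega$ be an algebraic closure of $\operatorname{Frac}A$. Put $\varphi=b\sigma$ and $b_m=b\,\sigma(b)\cdots\sigma^{m-1}(b)$, so that $\varphi^m=b_m\sigma^m$. Over $\Omega$ there is a $\varphi$-stable lattice. Hence there is a $c$ with
$$b_m\in z^{-c}M_n(A[[z]])\qquad\text{for all }m. \tag{4}$$
The slope $0$ summand gives a column $v$ and a row $w$ over $\Omega(\!(z)\!)$ with
$$b\,\sigma(v)=v,\qquad wb=\sigma(w),\qquad wv=1. \tag{5}$$
Let $A'\subset\Omega$ be the $A$-algebra generated by all coefficients of the entries of $v$ and $w$. We show that $\operatorname{Spec}A'$ maps to $U$ and is integral over $U$. This map is dominant, so it is then surjective, and $U$ is affine by (F6).

*Step 1: $\operatorname{Spec}A'$ maps to $U$.* The equations (5) hold at every geometric point of $\operatorname{Spec}A'$. There $v$ is a fixed vector, and it is nonzero because $wv=1$.

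*Step 2: the coefficients of $w$ are integral over $A$.* Let $a$ be the coefficient of $z^i$ in an entry of $w$. We have $\sigma^m(w)=wb_m$. By (4), all the powers $a^{q^m}$ lie in the $A$-module spanned by the finitely many nonzero coefficients of $w$ of degree at most $i+c$. This module is noetherian, so some $a^{q^m}$ is an $A$-linear combination of the earlier powers.

*Step 3: the coefficients of $v$ are integral over $R$, for every nonempty affine open $\operatorname{Spec}R\subset U$.* Suppose a coefficient $a$ is not. Then $a^{-1}$ is a nonunit of the noetherian domain $R[a^{-1}]$. Localize at a prime containing $a^{-1}$, dominate by a discrete valuation ring [St, Tag 00PH], complete, and enlarge the residue field. This gives an embedding
$$R[a^{-1}]\subset k[[t]],\qquad k\text{ algebraically closed},\quad a^{-1}\in(t).$$
Extend it to an embedding of $\Omega$ in an algebraic closure $\Omega'$ of $k(\!(t)\!)$.

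The point $t=0$ lies over $U$. So there is a nonzero $u\in k(\!(z)\!)^n$ with $\varphi u\equiv u\pmod t$. By (4), the vectors $\varphi^mu$ have bounded pole order in $z$. Moreover
$$\varphi^{m+1}u-\varphi^mu=b_m\,\sigma^m(\varphi u-u)\equiv0\pmod{t^{q^m}}.$$
They therefore converge $t$-adically to a fixed vector $u_\infty\in k[[t]](\!(z)\!)^n$. It reduces to $u$, so it is nonzero.

Over $\Omega'$ the fixed vectors form a line over $\mathbb F_q(\!(z)\!)$. Hence $v\in\mathbb F_q(\!(z)\!)\,u_\infty$, and so $a\in k[[t]]$. This contradicts $a^{-1}\in(t)$. ∎

*Proof of Theorem 1.* We may assume $S=\operatorname{Spec}A$. We use one representation adapted to $j$, as in [H, §2]. Choose a positive multiple $\chi$ of $\omega_j$ that is a character of $T$ and satisfies $\langle\chi,\nu\rangle\in\mathbb Z$. Let $\tau$ be the irreducible representation of $G$ with lowest weight $-\chi$.

The weights of $\tau$ have the form $-\chi+\beta$ with $\beta$ a sum of simple roots, and $\beta=0$ occurs once. Every nonzero $\beta$ involves $\alpha_j$. Otherwise $\beta\perp\chi$, and $-\chi+\beta$ would be longer than the extremal weight $-\chi$.

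The slopes of $z^{\langle\chi,\nu\rangle}\tau(b)$ at $x$ are the numbers
$$\langle\chi,\nu-\nu_x\rangle+\langle\beta,\nu_x\rangle.$$
Both terms are nonnegative, so $0$ is a slope exactly when $x\in U_j$. At the generic point it has multiplicity one, because $\langle\alpha_j,\nu\rangle>0$. Proposition 4 applies. ∎

## 4. Proof of Theorem 3

Fix a dominant $\nu$, and let $M$ be its centralizer. Let $N$ and $N^-$ be the unipotent groups whose roots are positive, respectively negative, on $\nu$. Put $P=MN^-$.

Let $G_\nu\subset G(E)$ and $M_\nu\subset M(E)$ be the sets of elements with Newton point $\nu$, computed in $G$ and in $M$ respectively. They are open by (F3). Since $\nu$ is central in $M$, the condition $m\in M_\nu$ means $\theta_m=\nu$. Put $P_\nu=M_\nu N^-(E)$.

Let $N_1$ be the kernel of $N(\mathcal O)\to N(\mathbb F_Q)$. Choose representatives $\gamma$ for $G(\mathbb F_Q)/P(\mathbb F_Q)$, and put
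$$\Sigma=\coprod_\gamma\gamma N_1\subset\mathcal K.$$
The set $\gamma N_1$ parametrizes the points of $(G/P)(\mathcal O)=(G/P)(E)$ that reduce to $\gamma P$. Thus every element of $G(E)$ is uniquely $sp$ with $s\in\Sigma$ and $p\in P(E)$. These are analytic coordinates on $G(E)$, being restrictions of the coordinates on translates of the big cell.

**Lemma 5.** *The map*
$$\Theta:\Sigma P_\nu\to G_\nu,\qquad sp\mapsto sp\,\sigma(s)^{-1},$$
*is a measure-preserving bijection. It preserves each $\mathcal K$-double coset.*

*Proof.* The last assertion holds because $\sigma(s)\in\mathcal K$.

*Bijectivity.* We first show that, for $g\in G(E)$,
$$g\in P_\nu\iff\theta_g\text{ is conjugate to }\nu\text{ under }P(\overline L). \tag{6}$$
If $g\in P_\nu$, then $\theta_g$ takes values in $P$ and projects to $\nu$ in $M$. Conjugate it into $T$ by an element of $P(\overline L)$. Its projection to $M$ is central, so it does not change. The conjugate is therefore $\nu$.

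Conversely, suppose $\theta_g$ is $P$-conjugate to $\nu$. Then $P$ is the parabolic subgroup defined by the nonpositive weights of $\theta_g$, and also by those of $\sigma(\theta_g)$. By (2), $g$ normalizes $P$, so $g\in P(E)$. By functoriality, its image in $M$ lies in $M_\nu$. This proves (6), and shows that $\Theta$ lands in $G_\nu$.

Now let $g\in G_\nu$, and write $\theta_g=h\nu h^{-1}$ with $h\in G(L)$. The point $hP\in(G/P)(L)$ depends only on $\theta_g$. It is therefore fixed by $\sigma^e$, and lies in $(G/P)(E)$. By (2) and (6), $s^{-1}g\sigma(s)\in P_\nu$ if and only if $sP=hP$. Exactly one $s\in\Sigma$ satisfies this.

*Measure.* Regard $G(E)$ as an analytic group over $F=\mathbb F_q(\!(z)\!)$. Since $\sigma$ is an $F$-linear automorphism of $E$, it acts analytically on $G(E)$, with differential $\sigma$. Let $\mathfrak g=\mathfrak n\oplus\mathfrak p$ be the Lie algebras of $G$, $N$ and $P$ over $E$.

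Points near $sp$ have the form $s\,np'\,p$, with $n\in N(E)$ and $p'\in P(E)$ near $1$. We have
$$\Theta(s\,np'\,p)=s\cdot\big(np'\cdot p\,\sigma(n)^{-1}p^{-1}\big)\cdot p\,\sigma(s)^{-1}.$$
Left and right translations preserve Haar measure. Up to these, the differential of $\Theta$ is
$$X+Y\longmapsto X+Y-\operatorname{Ad}(p)\sigma(X)\qquad(X\in\mathfrak n,\ Y\in\mathfrak p).$$
It is the identity on $\mathfrak p$ and induces $1-\operatorname{Ad}(p)\sigma$ on $\mathfrak g/\mathfrak p$.

By (6), the slopes of $\operatorname{Ad}(p)\sigma$ on $\mathfrak g/\mathfrak p$ are the positive numbers $\langle\alpha,\nu\rangle$, for $\alpha$ a root of $N$. This $F$-linear operator is thus topologically nilpotent. So the Jacobian of $\Theta$ has absolute value $1$. The change of variables formula over a local field [W, §2.2] finishes the proof. ∎

*Proof of Theorem 3.* Put $D=\mathcal Kz^\mu\mathcal K$ and $G'_\nu=\{g\in G(E):r(H(g))=\nu\}$. We prove
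$$\operatorname{vol}(D\cap G_\nu)=\operatorname{vol}(D\cap G'_\nu) \tag{7}$$
for all $\mu$ and $\nu$, by induction on $\dim G$.

Suppose first that $\nu$ is not central, so $M\ne G$. Define $H_M$, $r_M$ and $M'_\nu$ for $M$ as we did for $G$. By (1), $r_M^{-1}(\nu)=r^{-1}(\nu)$. Also $H(smn)=H_M(m)$ for $s\in\Sigma$, $m\in M(E)$ and $n\in N^-(E)$. Hence
$$G'_\nu=\Sigma\,M'_\nu\,N^-(E).$$

In the coordinates $smn$, Haar measure is $\Delta(m)\,ds\,dm\,dn$, where $\Delta$ is a modulus character of $M(E)$. Since $\Sigma\subset\mathcal K$, every open $Y\subset M(E)$ satisfies
$$\operatorname{vol}\big(D\cap\Sigma\,Y N^-(E)\big)=\int_Yf(m)\,dm,$$
where
$$f(m)=\operatorname{vol}(\Sigma)\,\Delta(m)\operatorname{vol}\{n\in N^-(E):mn\in D\}.$$
The nonnegative function $f$ is constant on $M(\mathcal O)$-double cosets. Indeed, $D$ is bi-invariant under $M(\mathcal O)$, the character $\Delta$ is trivial on this compact group, and conjugation by it preserves $dn$.

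By induction, $M_\nu$ and $M'_\nu$ meet each $M(\mathcal O)$-double coset in sets of equal volume. So $\int_{M_\nu}f=\int_{M'_\nu}f$. The first integral is the left side of (7), by Lemma 5. The second is the right side.

It remains to treat central $\nu$. Let $\nu_0$ be the central projection of $\mu$. For $g\in D$, both $\nu_g$ and $r(H(g))$ have central projection $\nu_0$, as one sees by applying the characters of $G$. So both sides of (7) vanish for central $\nu\ne\nu_0$.

We now know (7) for every $\nu\neq\nu_0$. Both sides sum over all $\nu$ to $\operatorname{vol}D<\infty$, so (7) also holds for $\nu_0$. This covers the base case $G=T$ as well. ∎

## 5. Proof of Theorem 2

Put $\mu=\mu_2$ and $X=\mathcal S/K_d$, with $d$ as in (F3). As in [V13], codimensions and closures in $\mathcal S$ are by definition computed in $X$. The stratum $\mathcal N_b$ is the preimage of $X_{\nu_b}$, where $X_\nu=\{x\in X:\nu_x=\nu\}$.

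The scheme $X$ is a $K/K_d$-torsor over a dense open subset of the Schubert variety of $\mu$. It is therefore geometrically irreducible, of dimension $\langle2\rho,\mu\rangle+d\dim G$. It contains $z^\mu$, so its generic Newton point is $\mu$, by (F3).

The map $LG\to LG/K$ has Zariski-local sections, given by translates of the big cell. The map $K\to K/K_d$ has a section because $G$ is smooth. So $X$ lifts Zariski-locally to $LG$, and Theorem 1 applies to its integral subschemes.

For a Newton point $\nu\le\mu$, put
$$d_i(\nu)=\lceil\langle\omega_i,\mu-\nu\rangle\rceil,\qquad\delta(\nu)=\sum_id_i(\nu).$$

**Lemma 6.** *$\dim X_\nu\le\dim X-\delta(\nu)$.*

*Proof.* By Theorem 3,
$$\#X_\nu(\mathbb F_Q)=\#G(\mathcal O/z^d)\sum_{\mu'}\ \sum_{r(\lambda)=\nu}n_{\mu',\lambda}(Q),$$
where $\mu'\le\mu$ runs over the double cosets of $\mathcal S$. The nonzero terms lie in a finite set independent of $Q$.

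For a nonzero term, $\mu-\lambda$ lies in the coroot lattice, and $\lambda\le\nu$ by (1). Thus $\langle\omega_i,\mu-\lambda\rangle$ is an integer that is at least $\langle\omega_i,\mu-\nu\rangle$. Summing over $i$ gives $\langle\rho,\mu-\lambda\rangle\ge\delta(\nu)$. Hence
$$\langle\rho,\mu'+\lambda\rangle\le\langle2\rho,\mu\rangle-\delta(\nu).$$
By (F4), $\#X_\nu(\mathbb F_Q)=O(Q^{\dim X-\delta(\nu)})$. Now apply Lang–Weil. ∎

We also need the familiar fact that an inequality of polygons can be checked at break points (compare [C, Lemma 6.2]).

**Lemma 7.** *Let $\nu,\nu'$ be dominant with the same central projection. If $\langle\omega_j,\nu\rangle\le\langle\omega_j,\nu'\rangle$ for all $j\in J(\nu)$, then $\nu\le\nu'$.*

*Proof.* Write $\nu'-\nu=a-c$, where $a$ and $c$ are nonnegative combinations of disjoint sets of simple coroots. Then $(a,c)\le0$. By hypothesis $c$ involves no index in $J(\nu)$, so $(\nu,c)=0$. Hence $0\le(\nu',c)=(a,c)-(c,c)$, which forces $c=0$. ∎

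From now on we extend scalars to any algebraically closed field containing $\mathbb F_q$. The next step follows Viehmann's strategy of playing purity against a dimension bound.

**Proposition 8.** *Let $\nu=\nu_b$ with $b$ as in Theorem 2, and let $x$ be any point of $X$ with $\nu_x\le\nu$. Then $x$ lies on an irreducible closed subset of $X$ with generic Newton point $\nu$ and codimension $\delta(\nu)$.*

*Proof.* Consider the irreducible closed sets $C\ni x$ whose generic Newton point $\eta$ satisfies
$$\eta\ge\nu\qquad\text{and}\qquad\operatorname{codim}C=\delta(\eta).$$
The whole space $X$ is one of them. Take a minimal one, and suppose that $\eta\ne\nu$. By Lemma 7 there is $j\in J(\eta)$ with
$$\langle\omega_j,\eta\rangle>\langle\omega_j,\nu\rangle\ge\langle\omega_j,\nu_x\rangle.$$
By Theorem 1 and (F6), $x$ lies on an irreducible closed $C'\subset C$ of codimension one whose generic Newton point $\eta'\le\eta$ satisfies $\langle\omega_j,\eta'\rangle<\langle\omega_j,\eta\rangle$.

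Put $c_j=d_j(\eta)+1$, and $c_i=d_i(\eta)$ for $i\ne j$. Since $\langle\omega_j,\mu-\eta\rangle$ is an integer by (3), we have
$$d_i(\eta')\ge c_i\quad\text{and}\quad d_i(\nu)\ge c_i\qquad\text{for all }i.$$
On the other hand, Lemma 6 gives
$$\sum_id_i(\eta')\le\operatorname{codim}C'=\delta(\eta)+1=\sum_ic_i.$$
So $d_i(\eta')=c_i$ for all $i$, and $\operatorname{codim}C'=\delta(\eta')$. For $i\in J(\nu)$, using (3) again,
$$\langle\omega_i,\mu-\eta'\rangle\le d_i(\eta')\le d_i(\nu)=\langle\omega_i,\mu-\nu\rangle.$$
By Lemma 7, $\nu\le\eta'$. Thus $C'$ contradicts the minimality of $C$. ∎

*Proof of Theorem 2.* Put $\nu=\nu_b$.

*Closure.* The set $\{x:\nu_x\le\nu\}$ is closed by (F3). By Proposition 8, $X_\nu$ is dense in it.

*Codimension.* Apply Proposition 8 to the generic point of an irreducible component of $\overline{X_\nu}$. The resulting set contains this component and lies in $\overline{X_\nu}$, so it equals the component. Every component therefore has codimension $\delta(\nu)$. By (F5), this is the asserted number.

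*Nonemptiness.* Let $\nu_0$ be the central projection of $\mu$, and let $w_0$ be the longest element of the Weyl group. By Lemma 7, $\nu_0\le\nu\le\mu$. Applying $-w_0$ to $\mu-\nu_0$ gives $w_0\mu\le\nu_0$, so $r(w_0\mu)=\nu_0$ by (1).

The coset $\mathcal Kz^{w_0\mu}$ shows that $n_{\mu,w_0\mu}(Q)\ge1$. By Theorem 3, there is a point $x\in X$ with $\nu_x=\nu_0$. Proposition 8, applied to $x$, shows that $X_\nu\ne\emptyset$. ∎
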